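# The fibers of binary tree models and the volume around them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the general Markov model on an arbitrary rooted tree, with binary variables and hidden inner nodes. For every distribution in the model, including boundary distributions and those with zero probabilities, we describe the set of parameters that produce it. Each connected component of this fiber is a product of simplices and one explicit contractible set. This gives the dimension of the fiber and an exact criterion for identifiability. We then find the order of the volume of parameters within a small Kullback–Leibler divergence of the distribution. The exponent has a combinatorial formula, and the power of the logarithm is the dimension of the optimal face of a linear program. The large-sample behavior of the marginal likelihood follows for all trees and all distributions in the model.

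## 1. Introduction

When a graphical model has hidden variables, many parameter values can give the same observed distribution $\hat p$. They form the *fiber* of $\hat p$. Its shape decides whether the parameters are identifiable, and the volume around it governs the marginal likelihood [9].

For binary tree models, Zwiernik and Smith [11], building on Chang [1], analyzed the fiber through a forest defined by the zero covariances of $\hat p$. Their Theorem 5.4 states that the fiber is finite if all hidden nodes have degree at least three in this forest. If the degrees are at least two, it states that the fiber is diffeomorphic to a union of polyhedra of dimension $2l_2$, where $l_2$ counts the nodes of degree two. In the remaining case, their Theorem 5.8 writes the fiber as a union of intersecting manifolds, without giving its dimension or topology. Klaere and Liebscher [5] treat the degenerate cases of small trees.

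The marginal likelihood was analyzed by Rusakov and Geiger [8] for star trees and by Zwiernik [10] for larger trees. Both assume $\hat p>0$. In the singular case, [10] covers trivalent trees and leaves the coefficient of $\log\log N$ undetermined in some cases. The Gaussian analogue was solved for all trees in [2].

The tripod shows what a complete answer must take into account. Let $h$ be its hidden node, let $X_1,X_2$ be positively correlated, and let $X_3$ be independent of them. For positively correlated binary variables put
$$\ell_{uv}=-\log\frac{\operatorname{Cov}(Y_u,Y_v)}{\mathbb P(Y_u=1)\,\mathbb P(Y_v=0)}\ \ge 0 .$$
Up to switching the labels of $h$, the fiber is given by
$$\ell_{1h}+\ell_{h2}=\ell_{12},\qquad \ell_{2h}+\ell_{h1}=\ell_{21}.$$
This is a rectangle, which collapses to a segment or a point when the table of $(X_1,X_2)$ has one or two zeros. So the zero covariances do not determine the fiber, and the dimension $2l_2$ needs a correction on the boundary of the model. Section 7 shows that this happens even when $\hat p>0$.

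We solve both problems with no assumption on the degrees, the root or $\hat p$. Theorem 5.1 describes every fiber and shows that it is contractible up to label switching. Theorem 6.1 gives the order of the volume around every fiber. On trivalent trees, the multiplicity left open in [10] turns out to be $1$, $2$, $3$ or $5$.

Section 2 fixes notation. Section 3 treats one component of the forest, and Section 4 separates the components. The main theorems are in Sections 5 and 6, and Section 7 applies them to the quartet tree. The longer proofs are in the appendices.

## 2. Binary models on rooted trees

### 2.1. Parameters and covariances

Let $T=(V,E)$ be a tree with leaf set $[n]$, $n\ge2$. Its root $r$ may be any node, and edges $(u,v)$ point away from $r$. A binary Markov process $(Y_v)_{v\in V}$ has parameters $\mathbb P(Y_r=1)$ and $\theta^{(v)}_{1|j}=\mathbb P(Y_v=1\mid Y_u=j)$ for $(u,v)\in E$ and $j=0,1$. They range over $\Theta=[0,1]^{2|E|+1}$.

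Let $p=p(\theta)$ be the law of $X=(Y_i)_{i\in[n]}$. Throughout, we fix $\hat p\in p(\Theta)$ and write $\widehat\Theta$ for its fiber. Hats on moments denote their values at $\hat p$. We write $f\asymp g$ if each is at most a constant times the other. Constants may depend on $T$ and $\hat p$.

Following [11], we use the coordinates
$$\lambda_v=\mathbb EY_v,\qquad \eta_{uv}=\theta^{(v)}_{1|1}-\theta^{(v)}_{1|0}.$$
This is a polynomial change of coordinates with polynomial inverse and Jacobian one. It identifies $\Theta$ with the set where $\lambda\in[0,1]^V$ and $\eta_{uv}\in J(\lambda_u,\lambda_v)$ for all edges, where
$$J(x,y)=\{\eta:\ y-\eta x\in[0,1],\ \ y+\eta(1-x)\in[0,1]\}.$$
This interval contains $0$. It equals $\{0\}$ exactly when $0<x<1$ and $y\in\{0,1\}$.

*Switching* a node $v$ replaces $\lambda_v$ by $1-\lambda_v$ and negates $\eta$ on the edges at $v$. It preserves volume, and it preserves $p$ if $v$ is an inner node.

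Put $\sigma_v=\lambda_v(1-\lambda_v)$, and let $\mu_{uv}$ and $\rho_{uv}$ be the covariance and correlation of $Y_u,Y_v$. For a path $P$, let $\mu_P$ be the covariance of its ends and let $r(P)$ be its node closest to the root. Conditioning on $Y_{r(P)}$ gives
$$\mu_P=\sigma_{r(P)}\prod_{e\in P}\eta_e. \tag{1}$$
For any two nodes, $\mathbb E(Y_v-\lambda_v\mid Y_u)=\beta_{uv}(Y_u-\lambda_u)$ with $|\beta_{uv}|\le1$. Hence $|\mu_{uv}|\le\min(\sigma_u,\sigma_v)$, and so
$$|\eta_{uv}|\,\sigma_u\le\sigma_v\qquad\text{for }(u,v)\in E. \tag{2}$$
If $u,u',v',v$ lie in this order on a path, then
$$\mu_{uv}=\beta_{u'u}\,\beta_{v'v}\,\mu_{u'v'}. \tag{3}$$

### 2.2. The forest of a distribution

As in [11], an edge is *isolated* if it lies on no path between leaves $i,j$ with $\hat\mu_{ij}\ne0$. Let $\widehat E$ be the set of isolated edges, and let $L_0$ be the set of leaves that are constant under $\hat p$.

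Let $W$ consist of the non-constant leaves and the ends of the non-isolated edges. The nodes of $\widehat V=V\setminus W$ are called *degenerate*. Note that $L_0\subseteq\widehat V$. Let $m$ be the number of inner nodes in $W$.

The forest $(W,E\setminus\widehat E)$ has $k$ *components*. Each is a single leaf, or a tree whose leaves are leaves of $T$. By (1) and (2), at every point of the fiber we have $\sigma_w>0$ for $w\in W$ and $\eta_e\neq0$ for $e\notin\widehat E$. Thus distinct leaves have $\hat\mu_{ij}\ne0$ exactly when they lie in the same component.

A *bridge* is a path of isolated edges whose two ends are in $W$ and whose other nodes are in $\widehat V$. Its ends lie in different components. Conversely, every path between different components contains a bridge.

Form a forest $F$ from $(V,\widehat E)$ by replacing each $w\in W$ with a separate leaf for each isolated edge at $w$. Call these new leaves *terminals*. Bridges are then the paths between terminals of $F$.

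A set $A$ is *admissible* if $L_0\subseteq A\subseteq\widehat V$. An edge $(u,v)$ *enters* $A$ if $u\notin A$ and $v\in A$. Define:

- $c(A)$, the size of $A$ plus the number of edges entering $A$;
- $\nu(A)$, the number of trees of $F-A$ that contain at least two terminals;
- $\tau(A)$, the total number of terminals in those trees.

## 3. Directed lengths on a component

Let $C$ be a component, rooted at its node closest to $r$. The law $p_C$ of its leaves depends only on the coordinates $(\lambda,\eta)$ belonging to $C$. These range over the parameter space $\Theta_C$ of the model on $C$. Let $\widehat\Theta_C$ be the fiber of $\hat p_C$ in $\Theta_C$, and let $m_C$ be the number of inner nodes of $T$ in $C$.

Fix a leaf $i_C$ of $C$. Relabel the observed variables so that $\hat\mu_{i_Cj}>0$ for all leaves $j$ of $C$. Let $\Theta_C^+$ be the part of $\Theta_C$ where all variances and all edge correlations are positive. Every point of $\Theta_C$ near $\widehat\Theta_C$ is taken into $\Theta_C^+$ by a unique set of switches, namely those at the nodes with $\rho_{i_Cv}<0$.

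On $\Theta_C^+$ put
$$z_v=\tfrac12\log\frac{1-\lambda_v}{\lambda_v},\qquad \ell_{uv}=-\log\rho_{uv}+z_v-z_u .$$
The coordinates $z_v$ and $\log\rho_{uv}$ appear in [11, Appendix C]. Their combination $\ell$ agrees with the quantity in the introduction. It is additive along directed paths, and
$$\mathbb P(Y_u=1,Y_v=0)=\lambda_u(1-\lambda_v)(1-e^{-\ell_{uv}}). \tag{4}$$
The diagonal cells of each such table are positive. Hence the only constraints are $\ell_e\geq0$, one for each orientation of each edge. The map $(z_{i_C},(\ell_e))$ is therefore a diffeomorphism from $\Theta_C^+$ onto $\mathbb R\times[0,\infty)^{2|E(C)|}$.

A *chain* is a directed path in $C$ whose ends have degree different from two in $C$, and whose other nodes have degree two. Both orientations count as chains. For a chain $\gamma$, let $|\gamma|\geq1$ be its number of edges and put $\ell_\gamma=\sum_{e\in\gamma}\ell_e$.

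Suppressing the nodes of degree two shows that $p_C$ is a smooth function of $\psi=(z_{i_C},(\ell_\gamma))$. Conversely, suppose that leaves $i,j,l$ lie in three different branches at $v$, and let $\rho_{ijl}$ be their standardized third moment. Conditioning on $Y_v$ gives the tripod formulas (compare [11, Corollary 5.5])
$$\rho_{iv}^2=\frac{\rho_{ij}\rho_{il}}{\rho_{jl}},\qquad 2\sinh z_v=\frac{\rho_{ijl}}{\rho_{iv}\rho_{jv}\rho_{lv}}. \tag{5}$$
For a chain with ends $u,v$, where $u$ is nearer to $i_C$, we also have $\rho_{uv}=\rho_{i_Cv}/\rho_{i_Cu}$. So $\psi$ is a smooth function of $p_C$ near $\hat p_C$. In particular, the numbers $\hat\ell_\gamma$ are explicit functions of $\hat p$.

Call $\gamma$ *null* if $\hat\ell_\gamma=0$. Call an ordered pair of leaves $(i,j)$ of $C$ *forbidden* if $\hat p(X_i=1,X_j=0)=0$. Call $\gamma$ *exposed* if it lies on the directed path from $i$ to $j$ for some forbidden pair $(i,j)$. By (4), exposed chains are null. No chain is null if the fiber meets the interior of $\Theta$.

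Finally, put
$$D_C=\|p_C-\hat p_C\|^2+p_C\{x:\hat p_C(x)=0\}.$$

**Lemma 3.1.** *The fiber $\widehat\Theta_C$ is the disjoint union of $2^{m_C}$ switched copies of*
$$\{z_{i_C}=\hat z_{i_C},\ \ \ell_e\ge0\text{ for all }e,\ \ \ell_\gamma=\hat\ell_\gamma\text{ for all }\gamma\}.$$
*Near this set,*
$$D_C\asymp\|\psi-\hat\psi\|^2+\sum_{\gamma\text{ exposed}}\ell_\gamma .$$

*Proof.* Each of $\psi$ and $p_C$ is locally a smooth function of the other. This gives the first claim and $\|p_C-\hat p_C\|\asymp\|\psi-\hat\psi\|$.

We claim that $\hat p_C(x)=0$ only if $x_i=1$ and $x_j=0$ for some forbidden pair $(i,j)$. Suppose there is no such pair, and fix a point of $\widehat\Theta_C\cap\Theta_C^+$. Set $y_v=1$ if $\ell_{iv}=0$ for some leaf $i$ with $x_i=1$, allowing $v=i$. Set $y_v=0$ otherwise. Then $y$ extends $x$.

If $y_u=1$ and $\ell_{uv}=0$, then $y_v=1$, because $\ell_{iv}\le\ell_{iu}+\ell_{uv}$. By (4), $y$ therefore uses a positive cell of every edge table. So it has positive probability, which proves the claim.

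Consequently, near the fiber,
$$p_C\{\hat p_C=0\}\asymp\sum_{(i,j)\text{ forbidden}}\mathbb P(X_i=1,X_j=0)\asymp\sum_{(i,j)\text{ forbidden}}\ell_{ij}\asymp\sum_{\gamma\text{ exposed}}\ell_\gamma. \qquad\square$$

## 4. Separating the components

Let $K(\theta)=\sum_{x:\hat p_x>0}\hat p_x\log(\hat p_x/p_x(\theta))$ be the Kullback–Leibler divergence. The next result shows that the components interact only through one monomial for each bridge, whatever the degrees in $T$.

**Proposition 4.1.** *The function*
$$G=\sum_C D_C+\sum_{i\in L_0}|\lambda_i-\hat\lambda_i|+\sum_{P\text{ bridge}}\mu_P^2$$
*vanishes exactly on $\widehat\Theta$, and $K\asymp G$ on a neighborhood of $\widehat\Theta$ in $\Theta$.*

See Appendix A for the proof.

## 5. The geometry of all fibers

Set $\lambda_w=\frac12$ for $w\in W$. Let $Z$ be the set of points $((\lambda_v)_{v\in\widehat V},(\eta_e)_{e\in\widehat E})$ with $\lambda_v\in[0,1]$ that satisfy
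$$\eta_{uv}\in J(\lambda_u,\lambda_v)\ \text{ on }\widehat E,\qquad \lambda_i=\hat\lambda_i\ \text{ on }L_0,\qquad \mu_P=0\ \text{ for all bridges }P.$$
Write $\Delta_d$ for the $d$-dimensional simplex. Sums and products over $\gamma$ run over the chains of all components.

**Theorem 5.1 (The geometry of the fiber).** *Let $T$ be any rooted tree and $\hat p$ any distribution in its model.*

*(i) There is a homeomorphism*
$$\widehat\Theta\ \cong\ \{0,1\}^m\times\prod_{\gamma\text{ not null}}\Delta_{|\gamma|-1}\times Z.$$
*If $\widehat V=\varnothing$, then $Z$ is a point and the map is a diffeomorphism.*

*(ii) Partition $Z$ according to $A=\{v\in\widehat V:\sigma_v=0\}$ and $B=\{e\in\widehat E:\eta_e=0\}$. A pair $(A,B)$ occurs exactly when $A$ is admissible, $B$ contains all edges entering $A$, and every bridge meets $A$ or $B$. The corresponding stratum has dimension $|\widehat V|+|\widehat E|-|A|-|B|$.*

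*(iii) The fiber has exactly $2^m$ connected components, each contractible. Its quotient by the switches at inner nodes is contractible.*

*(iv) Its dimension is*
$$\dim\widehat\Theta=\sum_{\gamma\text{ not null}}(|\gamma|-1)+|\widehat V|+|\widehat E|-\min_{A\text{ admissible}}\{c(A)+\tau(A)-\nu(A)\}.$$

Appendix B contains the proof. When $\widehat V=\varnothing$, the dimension equals $2l_2$ exactly when no chain with more than one edge is null.

**Corollary 5.2 (Identifiability).** *The following are equivalent.*

*(a) The fiber has an isolated point.*

*(b) The fiber is finite.*

*(c) The parameters are determined up to switching inner nodes.*

*(d) No inner node is degenerate, the root is not a constant leaf, and every chain with more than one edge is null.*

*In this case the fiber has $2^{|V|-n}$ points.*

*Proof.* Clearly (c) implies (b), and (b) implies (a). Under (a), the connected quotient in Theorem 5.1(iii) has an isolated point. It is therefore a single point, which is (c).

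By Theorem 5.1(i), it remains to decide when $Z$ is finite. It contains the cube $\{\eta=0\}\cong[0,1]^{\widehat V\setminus L_0}$, so we need $\widehat V=L_0$. Assume this. If $r\in L_0$, then the edge leaving $r$ lies on no bridge, and its $\eta$ ranges over an interval of length one. If $r\notin L_0$, then each isolated edge is a bridge or enters $L_0$, so $Z$ is a point. $\square$

The last condition in (d) says that the two ends of each such chain are perfectly correlated.

## 6. The volume around a fiber

Let $\mathcal P$ be the polyhedron of nonnegative vectors $((a_v)_{v\in\widehat V},(b_e)_{e\in\widehat E})$ that satisfy the following constraints, where $a_w=0$ for $w\in W$:
$$a_v\le a_u+b_{uv}\qquad\text{for }(u,v)\in\widehat E, \tag{6}$$
$$a_{r(P)}+\sum_{e\in P}b_e\ge1\qquad\text{for every bridge }P, \tag{7}$$
$$a_i\ge2\qquad\text{for }i\in L_0. \tag{8}$$
The *cost* of a point is $\sum a_v+\sum b_e$. Let $\Lambda_0$ be the minimal cost, and let $\mathcal F$ be the face of $\mathcal P$ where it is attained. For a chain $\gamma$ put
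$$q_\gamma=\begin{cases}1&\text{if $\gamma$ is not null},\\ |\gamma|&\text{if $\gamma$ is null but not exposed},\\ 2|\gamma|&\text{if $\gamma$ is exposed}.\end{cases}$$

**Theorem 6.1 (The volume around the fiber).** *Let $T$ be any rooted tree and $\hat p$ any distribution in its model. As $\varepsilon\to0$,*
$$\operatorname{vol}\{\theta\in\Theta:K(\theta)\le\varepsilon^2\}\asymp\varepsilon^{\Lambda}\,(\log 1/\varepsilon)^{M-1},$$
*where*
$$\Lambda=k+\sum_\gamma q_\gamma+\Lambda_0,\qquad M=1+\dim\mathcal F .$$
*Moreover, with both minima taken over admissible sets,*
$$\Lambda_0=\min_A\{c(A)+\tfrac12\tau(A)\}+\min_A c(A). \tag{9}$$

This is proved in Appendix C. The second minimum in (9) is zero if no leaf is constant. In the language of [9], the learning coefficient is $\Lambda/2$ and its multiplicity is $M$. The linear program has $O(|V|^2)$ constraints, so both can be computed in polynomial time from the forest and the types of its chains.

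**Corollary 6.2 (Marginal likelihood).** *Let the prior density on $\Theta$ be bounded above and away from zero. For an independent sample $X^1,\dots,X^N$ from $\hat p$, the marginal likelihood $L_N$ satisfies*
$$\log L_N=\sum_{j=1}^N\log\hat p(X^j)-\frac\Lambda2\log N+(M-1)\log\log N+O_{\mathbb P}(1).$$
*If the sample proportions equal $\hat p$, the error is $O(1)$.*

*Proof.* By Theorem 6.1,
$$\int e^{-NK}\,d\theta=\int_0^\infty e^{-y}\operatorname{vol}\{K\le y/N\}\,dy\asymp N^{-\Lambda/2}(\log N)^{M-1}.$$
This proves the last claim. For a random sample, $K$ is replaced by $K_N=\sum_x\hat p^{(N)}_x\log(\hat p_x/p_x)$, where $\hat p^{(N)}$ is the vector of sample proportions.

On the support of $\hat p$ we have $|\log(\hat p_x/p_x)|=O(\sqrt K+K)$, as one sees by treating $p$ near $\hat p$ and away from $\hat p$ separately. Also $\|\hat p^{(N)}-\hat p\|=O_{\mathbb P}(N^{-1/2})$. So, with probability tending to one, $N|K_N-K|\le\frac12NK+O_{\mathbb P}(1)$ uniformly on $\{K<\infty\}$. Now apply the display with $N/2$ and $3N/2$ in place of $N$. $\square$

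**Corollary 6.3 (Trivalent trees).** *Suppose that all inner nodes have degree three and no leaf is constant. If $r\in W$, then $\Lambda_0=\tau(\varnothing)/2$ and $M=1$. If $r\in\widehat V$, the values are as follows.*

| Neighbors of $r$ in $W$ | $2\Lambda_0$ | $M$ |
|---|---|---|
| none | $\tau(\varnothing)$ | 1 |
| one | $\tau(\varnothing)$ | 2 |
| two, and the third neighbor has no neighbor in $W$ | $\tau(\varnothing)$ | 3 |
| two, and the third neighbor has a neighbor in $W$ | $\tau(\varnothing)$ | 5 |
| three | $\tau(\varnothing)-1$ | 1 |

See Appendix D for the proof. When no chain is null, this recovers the coefficient of $\log N$ in [10] and supplies the missing coefficient of $\log\log N$.

**Example 6.4.** Constraint (6) comes from the boundary of the parameter space. Omitting it gives the usual Newton polyhedron computation for the monomials $\mu_P$, which can give the wrong answer.

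Root $T$ at leaf $1$. Join an inner node $u$ to leaves $1,2$ and to an inner node $v$, and attach four more leaves to $v$. Let all leaves be independent and non-constant. Then (9) gives $\Lambda_0=3$. Without (6), the choice $a_v=1$ and $b=\frac12$ on the three edges at $u$ would be feasible, at cost $\frac52$.

## 7. Example: The quartet tree

Let the root $r$ be adjacent to leaves $1,2$ and to an inner node $u$, which is adjacent to leaves $3,4$. There are eleven parameters.

First let $\hat p>0$, with $X_1,X_2,X_3$ pairwise correlated and $X_4$ independent of them. Then $m=k=2$, $\Lambda_0=1$ and $M=1$. The path $r,u,3$ carries two chains, each with two edges.

| Null chains on $r,u,3$ | Fiber | $\Lambda$ |
|---|---|---|
| 0 | four squares | 9 |
| 1 | four segments | 10 |
| 2 | four points | 11 |

All three cases occur. For the last, let $Y_r$ and $X_4$ be independent fair coins and put $X_3=Y_u=Y_r$. Let $X_1,X_2$ each agree with $Y_r$ independently with probability $\frac34$. The parameters are then identified up to switching, although three covariances vanish.

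For every row, Theorem 5.4 of [11] gives dimension two, and Theorem 1.1 of the arXiv version of [10] gives $\Lambda=9$. Both statements need the hypothesis that no chain with more than one edge is null.

Now let the four leaves be independent and non-constant. For $A=\varnothing,\{r\},\{u\},\{r,u\}$, the triples $(c,\tau,\nu)$ are $(0,4,1)$, $(1,2,1)$, $(2,2,1)$ and $(2,0,0)$. The fiber is therefore contractible of dimension five. Moreover $\Lambda=6$ and $M=5$, so the penalty in Corollary 6.2 is $3\log N-4\log\log N$.

## 8. Discussion

Theorems 5.1 and 6.1 cover every binary tree model and every distribution in it. Three extensions are not treated here.

- For general trees, $M$ is given by a linear program. We have a closed form only in the trivalent case.
- Priors that vanish or are unbounded on the boundary can change both exponents.
- With more hidden states, the topology can be different. For one hidden variable with three states and larger observed alphabets, the fiber can be disconnected even after label switching is factored out [7].

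## Appendix A. Proof of Proposition 4.1

We first show that, for any node $u$ and any set of nodes $B$,
$$\|\mathcal L(Y_u,Y_B)-\mathcal L(Y_u)\otimes\mathcal L(Y_B)\|_1\le4\sum_{v\in B}|\mu_{uv}|, \tag{10}$$
where $\mathcal L$ denotes the law. We may assume $\sigma_u>0$. Re-root the process at $u$, choosing transitions from null states arbitrarily, and call the new edge parameters $\eta'_e$.

Run two copies of the process from $Y_u=0$ and $Y_u=1$. On each edge, let them make the same transition if they agree at the parent, and use a maximal coupling otherwise. They disagree at $v$ with probability $\prod|\eta'_e|$, the product being over the path from $u$ to $v$. By (1), this equals $|\mu_{uv}|/\sigma_u$.

The left side of (10) is $4\sigma_u$ times the total variation distance between the two laws of $Y_B$. A union bound now proves (10).

Order the components $C_1,\dots,C_k$ by nondecreasing depth of their top nodes $u_1,\dots,u_k$. The set $B_j=C_1\cup\dots\cup C_{j-1}$ contains no descendant of $u_j$. Hence $Y_{C_j}$ and $Y_{B_j}$ are independent given $Y_{u_j}$. The distance of their joint law from the product of its marginals is therefore the left side of (10) for $u_j$ and $B_j$.

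The path from $u_j$ to any $v\in B_j$ contains a bridge $P$, and $|\mu_{u_jv}|\le|\mu_P|$ by (3). Summing over $j$ and marginalizing, we obtain on all of $\Theta$
$$\Big\|p_{[n]\setminus L_0}-\bigotimes_Cp_C\Big\|_1=O\Big(\sum_P|\mu_P|\Big). \tag{11}$$

Conversely, let $P$ be a bridge with ends $u\in C$ and $v\in C'$. Pick leaves $i\in C$ and $j\in C'$. By (3), $\mu_{ij}=\beta_{ui}\beta_{vj}\mu_P$. Both coefficients are bounded away from zero near the compact set $\widehat\Theta$. Since $\hat\mu_{ij}=0$, it follows that, near $\widehat\Theta$,
$$|\mu_P|=O(\|p-\hat p\|). \tag{12}$$
In particular, $\mu_P=0$ on the fiber. By (11), $\hat p$ is then the product of the $\hat p_C$ and of point masses on $L_0$.

Put $D=\|p-\hat p\|^2+p\{\hat p=0\}$. The product form of $\hat p$ gives
$$p\{\hat p=0\}\asymp\sum_Cp_C\{\hat p_C=0\}+\sum_{i\in L_0}|\lambda_i-\hat\lambda_i|.$$
With (11), this gives $D=O(G)$ everywhere. With (12), it gives $G=O(D)$ near the fiber. Finally, $K\asymp D$ for $p$ near $\hat p$, because
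$$K=\sum_{\hat p_x>0}\Big(\hat p_x\log\frac{\hat p_x}{p_x}-\hat p_x+p_x\Big)+p\{\hat p=0\}. \qquad\square$$

## Appendix B. Proof of Theorem 5.1

(i) By Proposition 4.1, a point of the fiber consists of a point of $\prod_C\widehat\Theta_C$ together with coordinates $(\lambda_{\widehat V},\eta_{\widehat E})$. The latter satisfy the conditions defining $Z$, but with the actual means $\lambda_w\in(0,1)$ in place of $\frac12$. Lemma 3.1 identifies $\prod_C\widehat\Theta_C$ with the first two factors in (i).

By (1), the conditions $\mu_P=0$ depend only on which $\sigma_v$ and $\eta_e$ vanish. So the means on $W$ matter only through the intervals $J$. For $0<y<1$ we have $J(x,y)=[-\alpha^-,\alpha^+]$, where
$$\frac1{\alpha^+}=\max\Big\{\frac xy,\frac{1-x}{1-y}\Big\},\qquad \frac1{\alpha^-}=\max\Big\{\frac x{1-y},\frac{1-x}{y}\Big\}.$$
These endpoints are continuous and nonzero.

For each isolated edge with an end in $W$, map the two halves of $J$ linearly onto those of the interval obtained by replacing the means on $W$ with $\frac12$. If the parent is in $W$ and $y\to0$ or $1$, both intervals shrink to $\{0\}$, so the map extends continuously. This gives a continuous bijection between compact spaces, and hence a homeomorphism. If $\widehat V=\varnothing$, then every isolated edge is a bridge, and the claim reduces to Lemma 3.1.

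(ii) The interval $J(\lambda_u,\lambda_v)$ is $\{0\}$ exactly when $(u,v)$ enters $A$. If a bridge meets $A$, then either its top node is in $A$ or one of its edges enters $A$. So, given that $B$ contains the entering edges, (1) shows that $\mu_P=0$ exactly when $P$ meets $A$ or $B$. The coordinates outside $A$ and $B$ vary in intervals of positive length, with $\eta_e=0$ removed. This gives the dimension.

(iii) Scale all $\eta_e$ with $e\in\widehat E$ linearly to zero. Then move all $\lambda_v$ with $v\in\widehat V\setminus L_0$ linearly to $\frac12$. Both motions stay in the fiber and commute with switching. They form a deformation retraction onto a copy of $\prod_C\widehat\Theta_C$. By Lemma 3.1, this consists of $2^m$ copies of a polytope, permuted simply transitively by the switches at inner nodes of $W$. The other switches fix it pointwise.

(iv) Fix $A$. Besides the edges entering $A$, the set $B$ must separate the terminals in each tree of $F-A$. A tree with $j\geq1$ terminals requires $j-1$ edges, and this many suffice. Hence the least value of $|A|+|B|$ is $c(A)+\tau(A)-\nu(A)$. Now use (i) and (ii). $\square$

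## Appendix C. Proof of Theorem 6.1

### C.1. Reduction to the linear program

By Proposition 4.1 and compactness, it suffices to estimate the volume of the set where every summand of $G$ is at most $\varepsilon^2$.

Consider a component $C$. By Lemma 3.1, the coordinate $z_{i_C}$ contributes a factor $\varepsilon$. A non-null chain contributes a slab of volume $\asymp\varepsilon$ in an orthant of dimension $|\gamma|$. A null chain contributes a simplex of side $\varepsilon$, or of side $\varepsilon^2$ if it is exposed. Altogether the components contribute $\asymp\varepsilon^{k+\sum q_\gamma}$.

On this set, the means on $W$ lie in $[\delta,1-\delta]$ for a fixed $\delta\in(0,\frac12]$. Fix these means, and relabel so that $\hat\lambda_i=0$ on $L_0$. We must find the volume of
$$U(\varepsilon)=\{(\lambda_{\widehat V},\eta_{\widehat E}):\ \lambda_v\in[0,1],\ \ \eta_{uv}\in J(\lambda_u,\lambda_v),\ \ |\mu_P|\le\varepsilon,\ \ \lambda_i\le\varepsilon^2\text{ on }L_0\}.$$
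We may assume $\widehat E\neq\varnothing$. Set $s_w=1$ for $w\in W$, and let $Q(\varepsilon)$ be the set of $(s,g)\in[0,1]^{\widehat V}\times[0,1]^{\widehat E}$ with
$$g_{uv}s_u\le s_v,\qquad s_{r(P)}\prod_{e\in P}g_e\le\varepsilon,\qquad s_i\le\varepsilon^2\text{ on }L_0 .$$
We claim that $\operatorname{vol}U(\varepsilon)\asymp\operatorname{vol}Q(\varepsilon)$, uniformly in the means on $W$.

Given a point of $Q(\varepsilon)$, put $\lambda_v=s_v/2$ on $\widehat V$ and $\eta_e=\delta g_e$. Then $\eta_{uv}\lambda_u\le\lambda_v$ and $\eta_{uv}\le1-\lambda_v$, so $\eta_{uv}\in J(\lambda_u,\lambda_v)$. By (1), the resulting point lies in $U(\varepsilon)$.

Given a point of $U(\varepsilon)$, put $s_v=\delta^2\min(\lambda_v,1-\lambda_v)$ on $\widehat V$ and $g_e=\delta^4|\eta_e|$. Then $\delta^2\sigma_v\le s_v\le\delta^{-2}\sigma_v$ for every node. By (1) and (2), the resulting point lies in $Q(\varepsilon)$.

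Both maps are piecewise affine and boundedly many-to-one, with Jacobians of constant nonzero modulus. This proves the claim.

Now substitute $s_v=\varepsilon^{a_v}$ and $g_e=\varepsilon^{b_e}$. Up to a null set, $Q(\varepsilon)$ becomes $\mathcal P$. With $\omega=\log(1/\varepsilon)$ and $d=|\widehat V|+|\widehat E|$,
$$\operatorname{vol}Q(\varepsilon)=\omega^d\int_{\mathcal P}e^{-\omega\cdot\mathrm{cost}}=\omega^d\varepsilon^{\Lambda_0}\int_0^\infty\omega e^{-\omega y}\phi(y)\,dy,$$
where $\phi(y)$ is the volume of the part of $\mathcal P$ with cost at most $\Lambda_0+y$.

Let $f=\dim\mathcal F$. By Hoffman's bound [3], the distance from a point of $\mathcal P$ to the polytope $\mathcal F$ is at most a constant times its excess cost. Hence $\phi(y)=O(y^{d-f}+y^d)$.

The polyhedron $\mathcal P$ contains a ball around the point $a\equiv3$, $b\equiv4$. Convex combinations of this ball with $\mathcal F$ show that $\phi(y)$ is at least a constant times $y^{d-f}$ for $y\le1$. Thus $\operatorname{vol}Q(\varepsilon)\asymp\varepsilon^{\Lambda_0}\omega^{f}$. Fubini's theorem gives the stated volume.

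### C.2. The value of the linear program

Let $\Lambda'$ be the minimal cost when (8) is weakened to $a_i\ge1$. We first show that
$$\Lambda_0=\Lambda'+\min_Ac(A). \tag{13}$$
For the upper bound, take a solution of the weakened program. Add $1$ to $a$ on an admissible set $A$, and add $1$ to $b$ on the edges entering $A$. The result lies in $\mathcal P$.

For the lower bound, take $(a,b)\in\mathcal P$ and put
$$a'=\min(a,1),\qquad a''=a-a',\qquad b''_{uv}=(a''_v-a''_u)_+,\qquad b'=b-b''.$$
Since $a'$ and $a''$ are nondecreasing functions of $a$, we have $b'_{uv}\ge(a'_v-a'_u)_+$. On a bridge where $a\le1$, nothing has changed. On any other bridge, some node has $a'=1$, and summing (6) from the top node down to it gives (7). So $(a',b')$ is feasible for the weakened program. The cost of $(a'',b'')$ is $\int_1^\infty c(\{a>y\})\,dy$, and $\{a>y\}$ is admissible for $1\le y<2$. This proves (13).

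Next suppose that $a$ is the indicator of an admissible set $A$. Then (6) forces $b\ge1$ on the edges entering $A$. In a tree of $F-A$ with $j\ge2$ terminals, the paths between cyclically consecutive terminals in a planar drawing cover each edge at most twice. By (7), this tree costs at least $j/2$.

Both bounds are attained by putting $b=1$ on the entering edges and adding $\frac12$ to the edge at each terminal counted by $\tau(A)$. So the least cost for this $a$ is $c(A)+\tau(A)/2$. Formula (9) now follows from the next lemma.

**Lemma C.1.** *The weakened program has an optimal solution with all $a_v\in\{0,1\}$.*

The proof places the nodes on a metric star and then uses parity. Both devices are familiar from multiflow and extension problems [4, 6].

*Proof.* Truncating $a$ at $1$ preserves feasibility, so we may assume $a\le1$. Put
$$h_v=a_v/2,\qquad d_{uv}=b_{uv}+h_u-h_v .$$
Nonnegativity of $b$ and (6) together say that $d_{uv}\ge|h_u-h_v|$. Constraint (7) says that distinct terminals in the same tree of $F$ are at $d$-distance at least $1$. The cost becomes
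$$\sum_ed_e-\sum_{v\in\widehat V}w_vh_v,\qquad w_v=\deg v-4+2\cdot\mathbf 1_{\{v=r\}}. \tag{14}$$

*Step 1: placements.* A *placement* gives each node of $F$ a label, which is a terminal, and a point $(x_v,h_v)$ with $0\le h_v\le x_v\le\frac12$. The label is irrelevant, and may be omitted, when $x_v=\frac12$. Each terminal has its own label and has $x=0$. On $L_0$ we require $h=\frac12$.

Let $d^*_{uv}=|x_u-x_v|$ for equal labels, and $d^*_{uv}=1-x_u-x_v$ for different labels. This is the distance on a star with legs of length $\frac12$. Hence the lengths
$$d_{uv}=\max\{|h_u-h_v|,\,d^*_{uv}\}$$
form a feasible solution.

Conversely, given a feasible solution, let $x_v$ be the distance from $v$ to the nearest terminal, truncated at $\frac12$. Label $v$ by that terminal. This is a placement, and it increases no edge length. So it suffices to optimize over placements.

Among the optimal placements, choose one that maximizes $\sum x_v$. For any such choice, $x_v$ equals the truncated distance, since otherwise recomputing it would increase the sum. In particular, the nodes with $x=0$ and label $t$ are those at distance zero from $t$. They form a connected set.

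*Step 2: four positions suffice.* Fix the labels and put $\xi=x+h$, $\zeta=x-h$. The constraints are $0\le\zeta\le\xi$ and $\xi+\zeta\le1$, with fixed values at terminals and on $L_0$. For equal and for different labels, respectively,
$$2d_{uv}=|\xi_u-\xi_v|+|\zeta_u-\zeta_v|,\qquad 2d_{uv}=|1-\xi_u-\zeta_v|+|1-\zeta_u-\xi_v|.$$
Thus hyperplanes of the forms $y=y'$, $y+y'=1$, $y=0$ and $y=1$, where $y,y'$ are coordinates, cut the domain into polytopes on which the cost is affine. We may take our placement to be a vertex of one of them.

At a vertex, every coordinate lies in $\{0,\frac12,1\}$. Indeed, if another value $y_0$ occurred, we could perturb all coordinates equal to $y_0$ in one direction and all those equal to $1-y_0$ in the opposite direction. This would preserve every such equation. Hence each $(x_v,h_v)$ is one of
$$(0,0),\qquad(\tfrac14,\tfrac14),\qquad(\tfrac12,0),\qquad(\tfrac12,\tfrac12).$$
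For any placement on these points, $d_{uv}\equiv h_u-h_v\pmod{\frac12}$. So all $a_v$ and $b_e$, and hence the cost, are multiples of $\frac12$.

*Step 3: the point $(\frac14,\frac14)$ is not used.* Suppose otherwise, and let $R$ be a maximal connected set of nodes at this point with a common label $t$. Move all of $R$ to $(\frac12,0)$, or alternatively to $(\frac12,\frac12)$. Either move increases $\sum x_v$, so it must increase the cost, by at least $\frac12$. The two increases therefore sum to at least $1$.

In this sum, the terms $w_vh_v$ cancel. An edge with exactly one end in $R$ contributes:

- $\frac12$, if its other end has $x=0$ and label $t$;
- $0$, if its other end has $x=\frac12$;
- $-\frac12$, otherwise.

There is at most one edge of the first kind, because it joins two disjoint connected sets in a forest. So the sum is at most $\frac12$, a contradiction. Hence all $h_v\in\{0,\frac12\}$. $\square$

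## Appendix D. Proof of Corollary 6.3

The program splits over the trees of $F$, so their costs and the dimensions of their optimal faces add. We use the coordinates $(d,h)$ of (14), with $h\geq0$. Here $w_v=-1$ for $v\ne r$, and $w_r=1$.

A tree whose $j\ge2$ leaves are at mutual distance at least $1$ has total length at least $j/2$, by the cyclic order argument in Appendix C.2. Any two leaves are consecutive in some planar drawing. So equality holds only if all their distances equal $1$.

After nodes of degree two are suppressed, this determines the edge lengths. For $j\geq3$, they are $\frac12$ on pendant edges and $0$ elsewhere. Therefore a tree of $F$ that does not contain $r$ as a degenerate node has a unique optimum, of cost $j/2$.

Now suppose $r\in\widehat V$, and consider its tree, which has $j$ terminals. For a neighbor $v$ of $r$, write $d_v=d_{rv}$. If $v$ is not a terminal, let $B_v$ be the subtree consisting of $v$ and its descendants, and let $j_v$ be its number of terminals. Put
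$$\epsilon_v=\operatorname{length}(B_v)-\frac{j_v}2+\sum_{u\in B_v\setminus\{v\}}h_u\ \ge0 .$$

Let $y_v$ be the distance from $v$ to the nearest terminal in $B_v$. Two of the cyclically consecutive paths in $B_v$ pass through $v$. Hence $2\operatorname{length}(B_v)\ge j_v-2+4y_v$, and so $y_v\le(1+\epsilon_v)/2$.

If $\epsilon_v=0$, then $h=0$ below $v$. All lengths in $B_v$ are then determined, except for the position of $v$ on the edge formed by suppressing it. If also $y_v=\frac12$, that position is determined too.

The cost minus $j/2$ is
$$\Psi=\sum_{v\text{ not terminal}}(\epsilon_v+d_v+h_v)+\sum_{t\text{ terminal}}(d_t-\tfrac12)-h_r,$$
where both sums run over neighbors of $r$. We have $h_r\le d_v+h_v$ and $h_r\le d_t$.

*No terminal neighbor.* Here $\Psi\ge0$. Equality forces $h_r$ and all $\epsilon_v,d_v,h_v$ to vanish. Then $y_v+y_{v'}\ge1$ forces every $y_v=\frac12$. The optimum is unique.

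*One terminal neighbor $t$, and other neighbors $v,v'$.* Since $d_t+d_v\ge1-y_v\geq(1-\epsilon_v)/2$,
$$\Psi\ge\tfrac12\epsilon_v+\epsilon_{v'}+h_v+(d_{v'}+h_{v'}-h_r)\ge0 .$$
Using also the symmetric bound, equality holds exactly when
$$\epsilon_v=\epsilon_{v'}=h_v=h_{v'}=0,\qquad y_v=y_{v'}=\tfrac12,\qquad d_v=d_{v'}=h_r=\tfrac12-d_t .$$
These points are feasible exactly for $0\le h_r\le\frac14$. The optimal face has dimension one.

*Two terminal neighbors $t,t'$, and another neighbor $v$.* Now
$$\Psi=\epsilon_v+(d_t+d_{t'}-1)+(d_v+h_v-h_r)\ge0,$$
with equality exactly when all three terms vanish.

If $v$ has no terminal child, then both edges below $v$ have length zero, so $h_v=0$. The remaining parameters are $(d_t,d_v)$. All values near $(0.5,0.2)$ are feasible, so the face has dimension two.

If $v$ has a terminal child, let $y$ be the length of the edge to it. The remaining parameters are $(d_t,d_v,h_v,y)$. All values near $(0.5,0.2,0.05,0.4)$ are feasible, so the face has dimension four.

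*Three terminal neighbors.* Here $\Psi=(d_1+d_2-1)+(d_3-h_r)-\frac12\ge-\frac12$. By symmetry, equality holds only at $d_1=d_2=d_3=h_r=\frac12$. $\square$

## References

[1] Chang, J.T. (1996). Full reconstruction of Markov models on evolutionary trees: Identifiability and consistency. *Math. Biosci.* **137** 51–73.

[2] Drton, M., Lin, S., Weihs, L. and Zwiernik, P. (2017). Marginal likelihood and model selection for Gaussian latent tree and forest models. *Bernoulli* **23** 1202–1232.

[3] Hoffman, A.J. (1952). On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* **49** 263–265.

[4] Karzanov, A.V. (1998). Minimum 0-extensions of graph metrics. *European J. Combin.* **19** 71–101.

[5] Klaere, S. and Liebscher, V. (2012). An algebraic analysis of the two state Markov model on tripod trees. *Math. Biosci.* **237** 38–48.

[6] Lovász, L. (1976). On some connectivity properties of Eulerian graphs. *Acta Math. Acad. Sci. Hungar.* **28** 129–138.

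[7] Mond, D., Smith, J. and van Straten, D. (2003). Stochastic factorizations, sandwiched simplices and the topology of the space of explanations. *Proc. R. Soc. Lond. Ser. A* **459** 2821–2845.

[8] Rusakov, D. and Geiger, D. (2005). Asymptotic model selection for naive Bayesian networks. *J. Mach. Learn. Res.* **6** 1–35.

[9] Watanabe, S. (2009). *Algebraic Geometry and Statistical Learning Theory.* Cambridge: Cambridge Univ. Press.

[10] Zwiernik, P. (2011). An asymptotic behaviour of the marginal likelihood for general Markov models. *J. Mach. Learn. Res.* **12** 3283–3310. arXiv:1012.0753.

[11] Zwiernik, P. and Smith, J.Q. (2012). Tree cumulants and the geometry of binary tree models. *Bernoulli* **18** 290–321. arXiv:1004.4360.
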